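\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts, mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
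\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Numerically trivial automorphisms of symplectic varieties]{On numerically trivial automorphisms of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension at least $4$, we construct an irreducible symplectic variety with $\QQ$-factorial terminal singularities and a nontrivial automorphism that acts as the identity on rational cohomology and on intersection cohomology.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are defined over $\CC$, and cohomology has rational coefficients unless stated otherwise.

An automorphism of a compact variety $X$ is \emph{numerically trivial} if it induces the identity on $H^*(X,\QQ)$. These automorphisms form a group $\Aut_\QQ(X)$. A Torelli theorem produces isomorphisms from cohomological data, and $\Aut_\QQ(X)$ measures how far these isomorphisms are from being unique. The group is trivial for K3 surfaces, and Jiang and Liu \cite{JL23} ask whether this remains true for hyperk\"ahler manifolds of higher dimension. We recall the following results.
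\begin{itemize}[leftmargin=*]
\item The group $\Aut_\QQ(X)$ is trivial for the known deformation types of compact hyperk\"ahler manifolds, by work of Beauville \cite{Bea83}, Oguiso \cite{Ogu20}, and Mongardi--Wandel \cite{MW17}.
\item It is trivial for every compact hyperk\"ahler manifold of dimension $4$ (\cite[Theorem~1.1]{JL23}).
\item It is nontrivial for the Hilbert--Chow contraction of a generalized Kummer variety (\cite[Example~5.4]{JL23}).
\end{itemize}

The last example does not decide the singular form of the question. It is a quotient of a torus, and its automorphisms become visible in cohomology as soon as one passes to a minimal model. The singular counterparts of hyperk\"ahler manifolds are the \emph{irreducible symplectic varieties}, which are the symplectic factors in the decomposition theorem for singular varieties with trivial canonical class (\cite{GKP16, HP19}). The minimal ones among them have $\QQ$-factorial terminal singularities. In dimension $2$ these are exactly the projective K3 surfaces, so their automorphisms act faithfully on cohomology.

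Our main result is that faithfulness for this class holds in no other dimension.

\begin{thm}\label{main}
For every $n\geq 2$, there is a projective irreducible symplectic variety $X$ of dimension $2n$, with $\QQ$-factorial terminal singularities and $b_2(X)\geq 5$, and an automorphism $g\neq \id$ of $X$ that acts trivially on both $H^*(X,\QQ)$ and $\IH^*(X,\QQ)$.
\end{thm}

For $n=2$ the variety has only isolated quotient singularities. Thus the theorem of Jiang and Liu fails once these are allowed. The bound $b_2\geq 5$ places all the examples in the range of the global Torelli theorem of \cite{BL22}.

For an orbifold, one may try to recover faithfulness by adding the twisted sectors of Chen--Ruan \cite{CR04}. For primitive symplectic orbifolds this also fails.

\begin{thm}\label{main2}
For every prime power $d$, there is a projective primitive symplectic variety with terminal quotient singularities on which $(\ZZ/d\ZZ)^4$ acts faithfully, while acting trivially on the orbifold cohomology. For $d=2$, there is such a variety of dimension $6$.
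\end{thm}

We do not settle the question of Jiang and Liu for smooth hyperk\"ahler manifolds. Our varieties are singular, and their smooth loci are not simply connected; see Remark~\ref{rmk: limits}. The theorems show that a proof in the smooth case has to use a property that is lost for terminal irreducible symplectic varieties.

For $n\geq 3$, the variety in Theorem~\ref{main} is obtained as follows. The Hilbert scheme of $n$ points on a singular Kummer surface $A/{\pm1}$ has a natural double cover $Y$. Let $e$ be the covering involution, and let $t$ be the involution induced by a $2$-torsion translation of $A$. We prove that no nonzero cohomology class of $Y$ is anti-invariant under both $e$ and $t$. Hence $t$ is numerically trivial on $X=Y/\langle et\rangle$. The main work is to compute the $e$-anti-invariant cohomology of the singular variety $Y$.

Several ingredients come from earlier work. Constructing symplectic varieties as partial resolutions of finite quotients goes back to Fujiki \cite{Fuj83}, and our fourfold is a quotient of the kind studied in \cite{BGMM24}. The description of Hilbert schemes of Kleinian singularities as quiver varieties is due to Craw, Gammelgaard, Gyenge, and Szendr\H{o}i \cite{CGGS21}. A double cover modeled on a cover of a nilpotent orbit appears in the work of Mongardi, Rapagnetta, and Sacc\`a on O'Grady's sixfold \cite{MRS18}. The vanishing argument in Lemma~\ref{lem: clean} is the central character argument familiar from Lusztig's generalized Springer correspondence \cite{Lus84}. Theorem~\ref{main2} is obtained by modifying \cite[Example~5.4]{JL23}.

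Section~\ref{sec: pre} collects the definitions and a criterion for terminality. Section~\ref{sec: hilb} describes the singularities of the Hilbert scheme of a nodal surface. In Section~\ref{sec: cover} we construct $Y$ and compute its anti-invariant cohomology. Section~\ref{sec: proof} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec: pre}

\subsection{Irreducible symplectic varieties}
A \emph{symplectic variety} is a normal variety $X$ with a closed non-degenerate $2$-form $\sigma$ on its smooth locus $X_\sm$ that extends to a regular form on a resolution. Its singularities are canonical. A projective symplectic variety is \emph{primitive} if $H^1(X,\sO_X)=0$ and $\sigma$ spans $H^0(X_\sm,\Omega^2)$.

A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. By purity of the branch locus, it is then \'etale over the smooth locus. Following \cite{GKP16}, a projective symplectic variety $X$ is \emph{irreducible symplectic} if, for every quasi-\'etale cover $X'\to X$, the algebra $H^0(X'_\sm,\Omega^\bullet)$ is generated by the pullback of $\sigma$. By \cite[Theorem~1.4]{GKKP11}, this algebra is the algebra of regular forms on any resolution of $X'$.

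\subsection{Intersection cohomology and orbifold cohomology}
We normalize the intersection complex $\IC_X$ to be perverse. If a finite group $G$ acts on a projective variety $X$, then
\[
H^*(X/G)=H^*(X)^G,\qquad \IH^*(X/G)=\IH^*(X)^G.
\]
For varieties with quotient singularities, $H^*=\IH^*$.

If $G$ acts faithfully on a smooth projective symplectic variety $T$ and preserves the form, then, ignoring the grading, the orbifold cohomology of $T/G$ is
\begin{equation}\label{eq: orb}
H^*_\orb(T/G)=\Big(\bigoplus_{h\in G}H^*(T^h)\Big)^G.
\end{equation}
It contains $H^*(T/G)$ as the summand with $h=1$.

\subsection{Crepant models of torus quotients}
Let a finite group $G$ act faithfully on an abelian variety $T$, not necessarily fixing the origin, and preserve a symplectic form. We call a codimension $2$ component of the fixed locus of an element of $G$ a \emph{mirror}. A \emph{crepant divisor} over $T/G$ is an exceptional prime divisor over $T/G$ of discrepancy zero.

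\begin{lem}\label{lem: terminal}
In this situation, the following assertions hold.
\begin{enumerate}[leftmargin=*]
\item The center of a crepant divisor over $T/G$ is the image of a mirror.
\item Suppose that the mirrors form a single $G$-orbit and have pointwise stabilizers of order $2$. Let $\pi\colon X\to T/G$ be a projective crepant birational morphism from a normal variety that contracts at least one divisor. Then $\pi$ has exactly one exceptional prime divisor, and $X$ is $\QQ$-factorial and terminal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The question is \'etale local, so we may consider a linear action. By \cite[Theorem~1.4]{IR96}, the crepant divisors are then given by the monomial valuations attached to the elements of age $1$. The center of such a valuation is the image of the fixed subspace of the element. The age of a symplectic transformation is half the codimension of its fixed subspace, and the assertion follows.

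(2) Along the general point of the image of a mirror, $T/G$ has a transversal $A_1$-singularity. By (1), there is therefore exactly one crepant divisor over $T/G$. It must be the only exceptional prime divisor $E$ of $\pi$. Every exceptional divisor over $X$ then has positive discrepancy, so $X$ is terminal.

For a Weil divisor $D$ on $X$, the divisor $\pi_*D$ is $\QQ$-Cartier, and $D-\pi^*\pi_*D$ is a rational multiple of $E$. If $D$ is ample, this multiple is nonzero, because $\pi$ contracts a curve. Hence $E$ is $\QQ$-Cartier, and so is every $D$.
\end{proof}

\section{Hilbert schemes of points on a nodal surface}\label{sec: hilb}

\begin{nota}\label{nota: hilb}
Let $S$ be a quasi-projective symplectic surface whose singular points are nodes. We denote by $M_n(S)$ the normalization of the closure of $\Hilb^n(S_\sm)$ in $\Hilb^n(S)$, by $U_n(S)$ its smooth locus, and by
\[
\rho\colon M_n(S)\to \Sym^n S
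\]
the Hilbert--Chow morphism. Over an analytic neighborhood of a cycle $\sum m_i[s_i]$ with distinct $s_i$, the morphism $\rho$ is the product of the corresponding morphisms for $m_i$ points on the germs $(S,s_i)$.

For $k\geq 1$, let $\sN_k$ be the variety of $2k\times 2k$ matrices with square zero. Its smooth locus is the conjugacy class $O_k$ of such matrices of rank $k$, and its singular locus has codimension $2$.

Finally, $P(r)$ denotes the number of partitions of $r$. We set $P(0)=1$, and $P(r)=0$ if $r$ is not an integer.
\end{nota}

We first treat $S=\CC^2/{\pm 1}$. Let $H_m$ be the variety of $\pm1$-invariant ideals $I\subset \CC[x,y]$ such that the even part $V_0$ and the odd part $V_1$ of $\CC[x,y]/I$ both have dimension $m$. It is a quiver variety and a projective symplectic resolution of $\Sym^m(\CC^2/{\pm1})$; see \cite{Kuz07}. Taking the even part of an ideal defines a projective birational morphism
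\[
h\colon H_m\to M_m(\CC^2/{\pm 1}).
\]

\begin{lem}\label{lem: local}
The following assertions hold.
\begin{enumerate}[leftmargin=*]
\item At each singular point, $M_m(\CC^2/{\pm1})$ is analytically isomorphic to the germ of $\CC^{2m-2k^2}\times \sN_k$ at the origin, for some $k\geq 1$.
\item The morphism $h$ is an isomorphism over the smooth locus. The preimage of this locus consists of the ideals $I$ such that no nonzero element of $V_1$ is annihilated by both $x$ and $y$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the quiver description of \cite{CGGS21}, and recall the part that we need. Consider the graph with vertices $\infty,0,1$, with one edge joining $\infty$ to $0$ and two edges joining $0$ to $1$. Then $H_m$ parametrizes the modules of dimension $(1,m,m)$ over its preprojective algebra that are generated at the vertex $\infty$.

Let $Q_m$ be the quiver variety with the same dimension vector and stability parameter $(-m,1,0)$. A module is semistable for this parameter if the submodule generated at $\infty$ contains $V_0$. The variety $Q_m$ is irreducible and normal by \cite[Theorem~1.2]{BS21}. Variation of the stability parameter gives a projective birational morphism $H_m\to Q_m$ over $\Sym^m(\CC^2/{\pm 1})$, under which an ample line bundle pulls back to a positive power of $\det V_0$. The determinant of the tautological bundle on $\Hilb^m(\CC^2/{\pm1})$ is ample and also pulls back to $\det V_0$. Thus $Q_m$ and $M_m(\CC^2/{\pm1})$ are both the Proj of the section ring of $\det V_0$, and we identify them.

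Let $\Sigma$ be the simple module of dimension $(0,0,1)$. In a polystable module, the stable summand $V'$ that is nonzero at $\infty$ contains $V_0$. Hence every point of $Q_m$ has the form $V'\oplus \Sigma^{\oplus k}$, where $\dim V'=(1,m,m-k)$.

The points with $k=0$ are stable. They are smooth points, and $h$ is an isomorphism over them. A module in $H_m$ has no quotient isomorphic to $\Sigma$, so it is stable for the new parameter exactly when it has no submodule isomorphic to $\Sigma$. This is the condition in (2).

Suppose now that $k\geq 1$. The symmetric bilinear form of the graph satisfies
\[
(\dim V',\dim \Sigma)=2(m-k)-2m=-2k,\qquad (\dim\Sigma,\dim\Sigma)=2.
\]
\'Etale locally at a polystable point, a quiver variety is the affine quiver variety of the Ext-quiver of the stable summands (\cite{CB03}, \cite[\S3]{BS21}). Here the loops at $V'$ contribute a smooth factor. The other factor is
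\[
\{(a\colon \CC^{2k}\to\CC^k,\ b\colon \CC^k\to\CC^{2k})\mid ab=0\}/\!\!/\GL_k,
\]
which $(a,b)\mapsto ba$ identifies with $\sN_k$. As $\dim\sN_k=2k^2$, this proves (1). It also shows that all points with $k\geq1$ are singular, which completes the proof of (2).
\end{proof}

\begin{prop}\label{prop: euler}
Keep Notation~\ref{nota: hilb}, and write $U=U_n(S)$.
\begin{enumerate}[leftmargin=*]
\item At each singular point, $M_n(S)$ is analytically a product of a smooth germ and of one or more germs $(\sN_k,0)$.
\item The morphism $\rho$ is crepant, and $\rho|_U$ is semismall.
\item Let $z=\sum_j m_j[s_j]+\sum_i n_i[u_i]$, where the $s_j$ are distinct nodes and the $u_i$ are distinct smooth points. Then
\begin{equation}\label{eq: euler}
\chi_c\big(U\cap\rho^{-1}(z)\big)=\prod_j P(m_j/2)\prod_i P(n_i).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Assertion (1) follows from Lemma~\ref{lem: local} and the product structure of $\rho$. For the same reason, $U$ is locally over $\Sym^nS$ an open subset of a symplectic resolution. Symplectic resolutions are crepant and semismall (\cite[Lemma~2.11]{Kal06}), which gives (2).

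For (3), it is enough to treat cycles supported at one point. The punctual Hilbert scheme of $r$ points at a smooth point has Euler characteristic $P(r)$. At a node, we use the action of $(\CC^*)^2$ on $H_m$. The Euler characteristic is the number of monomial ideals satisfying the condition of Lemma~\ref{lem: local}(2).

Represent a monomial ideal by its Young diagram $\mu$. Give the cell $x^ay^b$ the content $c=a-b$, and call the cell even or odd according to the parity of $c$. We have to count the diagrams with $m$ even cells, $m$ odd cells, and no odd removable cell. Every Young diagram satisfies
\[
\sum_{\text{addable}}v^c-\sum_{\text{removable}}v^c=1-(2-v-v^{-1})\sum_{\text{cells}}v^c,
\]
as one sees by adding cells one at a time. For our diagrams, the right hand side equals $1$ at both $v=1$ and $v=-1$. So there are as many odd addable cells as odd removable cells, that is, none.

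Addable and removable cells alternate along the boundary of $\mu$. The differences of their consecutive contents are the lengths of the horizontal and vertical segments of the boundary, so all these lengths are even. Thus $\mu$ is obtained from a diagram with $m/2$ cells by replacing each cell with a $2\times 2$ square. Conversely, every such diagram satisfies the conditions. The count is therefore $P(m/2)$.
\end{proof}

\section{A double cover and its anti-invariant cohomology}\label{sec: cover}

\begin{nota}\label{nota: cover}
Fix $n\geq 3$, an abelian surface $A$, and a point $\tau\in A$ of order $2$. Let $S=A/{\pm 1}$, $M=M_n(S)$, and $U=U_n(S)$.
\begin{enumerate}[leftmargin=*]
\item The Weyl group $W=\{\pm1\}^n\rtimes\fS_n$ of type $B_n$ acts on $A^n$, preserving the product symplectic form $\sigma$. The quotient is $\Sym^nS$. The elements with an even number of sign changes form the Weyl group $W_0$ of type $D_n$. We put $Z=A^n/W_0$, and denote by $e$ the involution of the double cover $Z\to\Sym^nS$.
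\item Let $D\subset \Sym^nS$ be the locus of cycles containing a node. The stabilizer in $W$ of a point of $A^n$ with no coordinate in $A[2]$ lies in $W_0$. Hence $Z\to \Sym^nS$ is \'etale outside $D$.
\item Let $Y$ be the normalization of $M$ in the function field of $Z$. It fits into a diagram
\[
\begin{tikzcd}
Y \arrow[r,"f"] \arrow[d] & M \arrow[d,"\rho"]\\
Z \arrow[r] & \Sym^nS.
\end{tikzcd}
\]
\item Let $t$ be the translation of $A^n$ by $(\tau,\dots,\tau)$. It commutes with $W$. Translation by $\tau$ also acts on $S$, so $t$ acts on the whole diagram. Thus $e$ and $t$ are commuting involutions of $Y$.
\end{enumerate}
A superscript ${}^-$ denotes the part on which $e$ acts by $-1$.
\end{nota}

\begin{lem}\label{lem: Y}
The morphism $f$ is \'etale over $U$, the morphism $Y\to Z$ is crepant, and $Y$ is terminal.
\end{lem}
\begin{proof}
The mirrors of $W$ are the loci $x_i=\pm x_j$ and the components of the loci $x_i\in A[2]$. Since $\rho$ is crepant, Lemma~\ref{lem: terminal}(1) shows that an exceptional divisor of $\rho$ dominates either the big diagonal or a component of $D$. The general cycle in a component of $D$ consists of distinct points, and $\rho$ is an isomorphism over such cycles. So no divisor of $M$ maps into $D$.

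It follows that $f$ is quasi-\'etale. In particular, it is \'etale over $U$, and $Y\to Z$ is crepant. The latter morphism contracts a divisor over the big diagonal. The mirrors of $W_0$ are the connected subvarieties $x_i=\pm x_j$, and they form one orbit because $n\geq 3$. Now apply Lemma~\ref{lem: terminal}(2).
\end{proof}

Let $j\colon U\to M$ be the inclusion, and let $\sL=(f_*\QQ_Y)^-|_U$. This is a local system of rank one. The next lemma says that the singular points of $M$ make no contribution to the anti-invariant cohomology.

\begin{lem}\label{lem: clean}
The natural morphism $\QQ_Y[2n]\to\IC_Y$ induces isomorphisms
\[
j_!\sL[2n]\cong(f_*\QQ_Y)^-[2n]\cong (f_*\IC_Y)^-.
\]
\end{lem}
\begin{proof}
The three complexes agree on $U$. It suffices to show that $e$ acts trivially on the stalks of $f_*\QQ_Y$ and $f_*\IC_Y$ at each singular point $y$ of $M$. By Proposition~\ref{prop: euler}(1), we may identify $(M,y)$ with the germ at the origin of the cone
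\[
C=\CC^l\times\sN_{k_1}\times\dots\times\sN_{k_r},\qquad r\geq 1.
\]
The smooth locus of a small ball in $C$ is homotopy equivalent to $C_\sm$. A normal finite cover is determined by its restriction to the smooth locus. Hence $f$ is locally the restriction of a quasi-\'etale double cover $C'\to C$, given by a character of
\[
\pi_1(C_\sm)=\pi_1(O_{k_1})\times\dots\times\pi_1(O_{k_r}).
\]
This character is nontrivial on the first factor. Otherwise $C'$ would have $\sN_{k_1}$ as a direct factor, and $Y$ would be singular in codimension $2$, contrary to Lemma~\ref{lem: Y}.

Put $k=k_1$. The group $\SL_{2k}$ acts on the first singular factor of $C$ by conjugation. As the group is simply connected, the action lifts to $C'$. The stabilizer of a point of $O_k$ has reductive part
\[
\{B\in\GL_k\mid (\det B)^2=1\}.
\]
Thus $\pi_1(O_k)\cong\ZZ/2\ZZ$, and its generator is represented by the central element $\zeta=\exp(\pi\sqrt{-1}/k)\cdot\id$ of $\SL_{2k}$. Since the character is nontrivial on this generator, $\zeta$ acts on $C'$ as the covering involution $e$.

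The connected group $\SL_{2k}$ fixes the origin of $C$. It therefore acts trivially on the stalk cohomology there of the direct images of $\QQ_{C'}$ and $\IC_{C'}$. In particular, so does $e$.
\end{proof}

For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$ with $k=k(\lambda)$ parts, consider the finite morphism
\[
a_\lambda\colon A^k\to\Sym^nS,\qquad (x_1,\dots,x_k)\mapsto\sum_i\lambda_i[\pm x_i].
\]
It is invariant under $W_\lambda=\{\pm1\}^k\rtimes\fS_\lambda$, where $\fS_\lambda\subset\fS_k$ permutes the parts of equal size. Let $\psi_\lambda$ be the character of $W_\lambda$ that is trivial on $\fS_\lambda$ and sends $(\epsilon_1,\dots,\epsilon_k)$ to $\prod_i\epsilon_i^{\lambda_i}$. We indicate the corresponding isotypic part by a superscript.

\begin{prop}\label{prop: cohomology}
For each $i$, there are $t$-equivariant isomorphisms
\[
H^i(Y)^-\cong\IH^i(Y)^-\cong\bigoplus_{\lambda\vdash n}H^{i-2n+2k(\lambda)}\big(A^{k(\lambda)}\big)^{\psi_\lambda},
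\]
where $t$ acts on $A^{k(\lambda)}$ as the translation by $(\tau,\dots,\tau)$. In particular, $t$ acts trivially on $H^*(Y)^-$ and on $\IH^*(Y)^-$.
\end{prop}
\begin{proof}
The first isomorphism follows from Lemma~\ref{lem: clean}. Both groups are the hypercohomology in degree $i-2n$ of
\[
\sK=R\rho_*(f_*\IC_Y)^-\cong R(\rho|_U)_!\sL[2n].
\]
The first expression shows that $\sK$ is Verdier self-dual. By the decomposition theorem \cite{BBD82}, it is also a direct sum of shifts of simple perverse sheaves. The second expression and the semismallness of $\rho|_U$ show that $\sK$ lies in perverse degrees at most $0$. Hence $\sK$ is a semisimple perverse sheaf.

Write $\sK=\sK'\oplus\sK''$, where $\sK''$ is the sum of the simple summands supported in $D$. Then $\sK'$ is the intermediate extension of the restriction of $\sK$ to $\Sym^nS_\sm$.

\begin{claim}\label{clm: K'}
There is a $t$-equivariant isomorphism
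\[
\sK'\cong\bigoplus_{\lambda\vdash n}\big(a_{\lambda*}\QQ_{A^{k(\lambda)}}\big)^{\psi_\lambda}[2k(\lambda)].
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm: K'}]
As $a_\lambda$ is finite and its source is smooth and irreducible, each term on the right is an intersection complex on the image of $a_\lambda$. This image is not contained in $D$. By functoriality of the intermediate extension, it is enough to construct the isomorphism over $\Sym^nS_\sm$.

There, $\rho$ is the Hilbert--Chow morphism of a smooth surface. The theorem of G\"ottsche and Soergel \cite{GS93} gives
\[
R\rho_*\QQ[2n]\cong\bigoplus_{\lambda\vdash n}(a_{\lambda*}\QQ)^{W_\lambda}[2k(\lambda)].
\]
This isomorphism is determined by the fundamental classes of the fibers of $\rho$, which are irreducible. So it commutes with automorphisms of the surface.

Over the same open set, $\sL$ is the pullback of the sign local system $\sL_0$ of $Z\to\Sym^nS$. By the projection formula, $\sK$ is therefore the sum of the sheaves
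\[
(a_{\lambda*}a_\lambda^*\sL_0)^{W_\lambda}[2k(\lambda)].
\]
Repeating each coordinate $x_i$ exactly $\lambda_i$ times defines a map $A^k\to A^n\to Z$ that lifts $a_\lambda$. This lift trivializes $a_\lambda^*\sL_0$. It commutes with $t$, and it intertwines $w\in W_\lambda$ with $\id$ if $\psi_\lambda(w)=1$ and with $e$ if $\psi_\lambda(w)=-1$. Hence $t$ preserves the trivialization, and $W_\lambda$ acts on it through $\psi_\lambda$. This proves the claim.
\end{proof}

It remains to show that $\sK''=0$. We compare the Euler characteristics of the stalks at a cycle $z=\sum_j m_j[s_j]+\sum_i n_i[u_i]$, written as in Proposition~\ref{prop: euler}(3). Since $\sL$ has rank one, $\chi(\sK_z)$ is given by \eqref{eq: euler}.

By Claim~\ref{clm: K'}, the stalk $\sK'_z$ lies in even degrees. Its dimension is the number of pairs consisting of a partition $\lambda$ and a $W_\lambda$-orbit in $a_\lambda^{-1}(z)$ whose stabilizers lie in $\ker\psi_\lambda$. Without the condition on stabilizers, such a pair amounts to a partition of each $m_j$ and of each $n_i$. Choose a representative of the orbit in which coordinates with the same image in $S$ are equal. Its stabilizer is generated by elements of $\fS_\lambda$ and by the sign changes of the coordinates lying over nodes. The condition therefore says that all parts lying over nodes are even. We obtain
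\[
\chi(\sK'_z)=\prod_jP(m_j/2)\prod_iP(n_i)=\chi(\sK_z).
\]
Thus $\chi(\sK''_z)=0$ for every $z$. A nonzero perverse sheaf is a nonzero shifted local system near the general point of a component of its support. So $\sK''=0$.

Taking hypercohomology in Claim~\ref{clm: K'} gives the second isomorphism. The last assertion holds because translations of an abelian variety are homotopic to the identity.
\end{proof}

\section{Existence of numerically trivial automorphisms}\label{sec: proof}

We first treat the case $n\geq 3$. Keep Notation~\ref{nota: cover}, and set
\[
X=Y/\langle et\rangle,\qquad G=W_0\cup(W\setminus W_0)\,t\subset\Aut(A^n).
\]
The group $G$ is isomorphic to $W$, and $Z/\langle et\rangle=A^n/G$. So there is a projective birational morphism $\pi\colon X\to A^n/G$.

\begin{prop}\label{prop: ISV}
The variety $X$ is irreducible symplectic, $\QQ$-factorial, and terminal. Moreover, $b_2(X)\geq 6$.
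\end{prop}
\begin{proof}
By Lemma~\ref{lem: Y}, the form $\sigma$ is symplectic on $Y_\sm$. The involution $et$ preserves it, and hence fixes no divisor pointwise. So $Y\to X$ is quasi-\'etale, $X$ is symplectic, and $\pi$ is crepant.

An element of $G$ that has a mirror has a reflection of $W$ as its linear part. A reflection outside $W_0$ changes the sign of a single coordinate. Its composition with $t$ translates the other coordinates by $\tau$, and so has no fixed point. Thus $G$ has the same mirrors as $W_0$, with pointwise stabilizers of order $2$. By Lemma~\ref{lem: terminal}(2), $X$ is $\QQ$-factorial and terminal, and $\pi$ has one exceptional prime divisor $E$.

Let $X'\to X$ be a quasi-\'etale cover. Let $F\subset A^n$ be the locus on which $G$ acts freely, so that $F/G$ is an open subset of $X_\sm$. The complement of $F$ has codimension $2$. Hence $\pi_1(F/G)$ is the group $\Gamma$ of all lifts of elements of $G$ to the universal cover of $A^n$. The cover $X'$ corresponds to a subgroup $\Gamma'\subset\Gamma$ of finite index.

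For a root $\alpha$ of $D_n$ with reflection $s_\alpha$, and for $\gamma\in H_1(A,\ZZ)$, consider the element
\[
v\mapsto s_\alpha(v)+\alpha\otimes\gamma
\]
of $\Gamma$. It fixes an affine subspace lying over a mirror, and it generates the local fundamental group of the corresponding transversal $A_1$-singularity. It is therefore represented by a small loop around $E$. Since $X'\to X$ is unramified along $E$, this element belongs to $\Gamma'$.

These elements generate $(R\otimes H_1(A,\ZZ))\rtimes W_0$, where $R$ is the root lattice of $D_n$. Consequently, there is a dominant rational map
\[
(R\otimes A)/W_0\dashrightarrow X'.
\]
Writing $V=R\otimes\CC$, we obtain an injection
\[
H^0(X'_\sm,\Omega^\bullet)\hookrightarrow\bigoplus_{a,b}\Big({\bigwedge}^aV^\vee\otimes{\bigwedge}^bV^\vee\Big)^{W_0}.
\]
The root system $D_n$ is irreducible for $n\geq3$. By a theorem of Steinberg (\cite[Theorem~5.1.4]{GP00}), the exterior powers of $V$ are irreducible and pairwise non-isomorphic. They are also self-dual. So the target has dimension one in each of the degrees $0,2,\dots,2n$ and vanishes in all other degrees. It is thus spanned by the powers of $\sigma$, and $X$ is irreducible symplectic.

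Finally, $H^2(A^n/G)$ contains a diagonal copy of $H^2(A)$. The map $\pi^*$ is injective by Poincar\'e duality on $A^n/G$, which gives $b_2(X)\geq 6$.
\end{proof}

The root system $D_2$ is reducible, so dimension $4$ needs a different construction. We use the same twist by a translation, now with order $3$.

\begin{prop}\label{prop: four}
There is a projective irreducible symplectic fourfold with isolated quotient singularities and $b_2=5$ that has a numerically trivial automorphism of order $3$.
\end{prop}
\begin{proof}
Let $\omega$ be a primitive cube root of unity, $A=(\CC/\ZZ[\omega])^2$, and $u=\operatorname{diag}(\omega,\omega^2)\in\Aut(A)$. Then $1+u+u^2=0$, and
\[
B:=\ker(1-u)=(1-u)A[3]\cong(\ZZ/3\ZZ)^2.
\]
Choose $a\in A[3]\setminus B$, and put $\gamma(x)=ux+a$. Together with the translations by $B$, the map $\gamma$ generates a group $G\cong(\ZZ/3\ZZ)^3$. The translation $t_a$ by $a$ does not lie in $G$. It normalizes $G$, because $t_a\gamma t_a^{-1}$ differs from $\gamma$ by the translation by $(1-u)a\in B$.

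Let $T=\{x_1+x_2+x_3=0\}\subset A^3$, and let $K\to T/\fS_3$ be the Hilbert--Chow resolution by the generalized Kummer fourfold. Both $G$ and $t_a$ act symplectically on $T$ and on $K$. We claim that $X=K/G$, with the automorphism induced by $t_a$, has the required properties.

We first determine the mirrors of $\fS_3\times G$ on $T$. Consider an element $(s,h)$ with $h(x)=u^jx+c$. Its linear part has a $2$-dimensional fixed space in only two cases.
\begin{itemize}[leftmargin=*]
\item The permutation $s$ is a transposition and $j=0$. Looking at the coordinate that $s$ does not move, we see that a fixed point exists only if $c=0$.
\item The permutation $s$ is a $3$-cycle and $j\in\{1,2\}$. Then $c\notin B$. The coordinates of a fixed point would be $x,h(x),h^2(x)$ in some order. Their sum is $(2+u^j)c=(u^j-1)c\neq0$, so there is no fixed point on $T$.
\end{itemize}
The mirrors are thus the three diagonals. By Lemma~\ref{lem: terminal}(2), $X$ is terminal. So no nontrivial element of $G$ fixes a surface in $K$. As the fixed loci are symplectic, the singularities of $X$ are isolated.

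Since $K$ is simply connected, every quasi-\'etale cover of $X$ is the quotient of $K$ by a subgroup of $G$. Hence $X$ is irreducible symplectic.

By \cite{GS93}, the resolution $K\to T/\fS_3$ gives a decomposition
\[
H^*(K)\cong H^*(T)^{\fS_3}\oplus H^{*-2}(A)\oplus\QQ^{A[3]},
\]
which is equivariant for $G$ and $t_a$. The second summand comes from the cycles $2[x]+[-2x]$. The third lies in degree $4$ and is the permutation representation on the cycles $3[x]$ with $x\in A[3]$.

The translation $t_a$ acts trivially on the first two summands. On $A[3]/B$, the map $\gamma$ acts as the translation by $a$. So the $G$-orbits in $A[3]$ are the cosets of $B+\ZZ a$, and $t_a$ preserves each of them. Thus $t_a$ acts trivially on the $G$-invariants of the third summand, and hence on $H^*(X)=H^*(K)^G$.

Finally, $b_2(X)=\dim H^2(A)^u+1=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=2$, take the fourfold of Proposition~\ref{prop: four}. It is terminal, and it has quotient singularities, so it is $\QQ$-factorial and satisfies $H^*=\IH^*$.

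For $n\geq3$, take the variety $X=Y/\langle et\rangle$ of Proposition~\ref{prop: ISV}, and let $g$ be the involution induced by $t$. It is not the identity, since $t\notin G$. By Proposition~\ref{prop: cohomology}, the involution $et$ acts as $-1$ on $H^*(Y)^-$. Therefore $H^*(X)=H^*(Y)^{et}$ is contained in the $e$-invariant part of $H^*(Y)$. Both $e$ and $et$ act trivially on it, and hence so does $t$. The same argument applies to $\IH^*(X)$.
\end{proof}

We now turn to orbifold cohomology.

\begin{lem}\label{lem: orb}
Let $H\subset\fS_N$ be a $2$-transitive subgroup containing no transposition. For $h\in H$, let $c(h)$ be the greatest common divisor of its cycle lengths. Suppose that $d$ divides $N/c(h)$ for all $h\in H$. Let $A$ be an abelian surface, and put
\[
T=\Big\{(x_1,\dots,x_N)\in A^N\ \Big|\ \sum_ix_i=0\Big\}.
\]
Then $T/H$ is a terminal primitive symplectic variety. The diagonal translations by $A[d]$ act faithfully on $T/H$ and trivially on $H^*_\orb(T/H)$.
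\end{lem}
\begin{proof}
The tangent space of $T$ is $V\oplus V$, where $V$ is the standard representation of dimension $N-1$. By $2$-transitivity, $V$ is a nontrivial irreducible representation of $H$. It carries an invariant symmetric form. So $T$ has no nonzero invariant $1$-form and has a unique invariant $2$-form up to scalar, which shows that $T/H$ is primitive. There are no mirrors, as $H$ contains no transposition. Hence $T/H$ is terminal by Lemma~\ref{lem: terminal}(1).

The diagonal translations by $A[d]$ commute with $H$. No nontrivial one belongs to $H$, so they act faithfully on the quotient. If $h$ has cycle lengths $\lambda_1,\dots,\lambda_k$, then
\[
T^h\cong\Big\{(y_1,\dots,y_k)\in A^k\ \Big|\ \sum_i\lambda_iy_i=0\Big\}.
\]
The identity component of this group is defined by $\sum_i(\lambda_i/c(h))\,y_i=0$. For $a\in A[d]$, it contains $(a,\dots,a)$, because $(N/c(h))\,a=0$. Translation by this point is therefore homotopic to the identity on every $T^h$, and it acts trivially on \eqref{eq: orb}.
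\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Write $d=p^r$. Let $H$ be the affine group of $\FF_p^b$, acting $2$-transitively on $N=p^b$ points. A nontrivial element moves at least $N/2$ points, so $H$ contains no transposition when $N>4$.

Let $s$ be the least integer with $p^s\geq b+1$. Since $H\subset\GL_{b+1}(\FF_p)$, the $p$-part of the order of any $h\in H$ divides $p^s$. The number $c(h)$ divides both $N$ and the order of $h$, and hence divides $p^s$. For large $b$ we have $b-s\geq r$, and Lemma~\ref{lem: orb} applies.

For $d=2$, we may instead take the alternating group on $N=4$ letters. Then $c(h)\in\{1,2\}$ for all $h$, and $\dim T=6$.
\end{proof}

\begin{rmk}\label{rmk: limits}
The two theorems concern different varieties. Those of Theorem~\ref{main2} have a torus as a quasi-\'etale cover, so they are not irreducible symplectic. In Proposition~\ref{prop: four}, conjugation by $t_a$ moves the element $\gamma$ of the abelian group $G$. Since $\gamma$ has fixed points on $K$ by the holomorphic Lefschetz formula, $t_a$ acts nontrivially on the orbifold cohomology.

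Each variety in Theorem~\ref{main} has a nontrivial quasi-\'etale cover, namely $Y$ or $K$. We do not know whether a $\QQ$-factorial terminal irreducible symplectic variety with simply connected smooth locus can have a nontrivial numerically trivial automorphism.
\end{rmk}

\end{document}
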